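\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\clone}[1]{\left\lceil#1\right\rceil}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\Cons}{\mathit{Cons}}
\newcommand{\ECons}{\mathit{ECons}}
\newcommand{\Even}{\mathit{Even}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Finite generating sets for conservative reversible gates from the lexicographic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the letters of a finite alphabet $A$ weights in a commutative monoid. Boykett, Kari and Salo proved that a finite set of reversible gates generates, for all $n$ and without auxiliary symbols, exactly those permutations of $A^n$ that preserve the total weight and are even on every weight class. We give a short proof of this theorem from first principles. Call a word high if at least two words of its class precede it lexicographically. The alternating group of a class is generated by one $3$-cycle for each high word, and high words stay high when letters are inserted. So all the cycles needed come from finitely many short words, and a commutator supplies the inserted letters. The proof uses neither monoid presentations nor hypergraphs. It also gives the original arity bounds, four for even gates and six for even letter-conserving gates.
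\end{abstract}

\begin{keyword}
reversible gates, conservative gates, reversible clones, Higman's lemma
\end{keyword}

\end{frontmatter}

\section{Introduction}

Reversible logic, with or without a conserved quantity, goes back to Toffoli and Fredkin \cite{FrTo82,To80}. When no auxiliary wires are allowed, parity limits what a finite gate set can do. On a binary alphabet it can produce all even permutations, but not all permutations \cite{To80,Xu15}. On an alphabet of odd size it can produce all permutations \cite{Bo15,Se16}. For binary gates that preserve the number of ones, each weight class carries its own parity, and no finite gate set accounts for them all \cite{Xu15}.

Boykett, Kari and Salo \cite{BKS} showed that parity is the only obstruction. Their main theorem says that, for every finite alphabet and every weight function into a commutative monoid, the gates that act evenly on each weight class are finitely generated. The monoid need not be finite or cancellative. In this article we give a simpler proof of that theorem, in the same generality (Theorem~\ref{thm:main}).

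The proof in \cite{BKS} is the only earlier one we know of for general weights. It starts from R\'edei's theorem that finitely generated commutative monoids are finitely presented \cite{Fr68,Re65}. A presentation makes each weight class a connected graph, and the graph is then turned into a connected $3$-hypergraph. An induction with a case analysis shows that the $3$-cycles along such a hypergraph generate the alternating group. Finally, a calculus of controlled gates, resting on an identity among five words, builds these cycles from gates of bounded arity. For the case without a conservation law, Salo \cite{Sa18} later obtained smaller generators, again using the hypergraph lemma.

We keep only the five-word identity. Instead of connecting the words of a class, we list them in lexicographic order and ask which words have \emph{two} predecessors. This one property does both jobs that are needed. It survives the insertion of letters, so by Higman's lemma it is always witnessed by a short subword. And a word with its two predecessors is already a $3$-cycle, placed so that the orbit--stabilizer formula shows these cycles to generate the alternating group. The whole argument is in Sections~\ref{sec:induction} and~\ref{sec:words}. It includes the few lines that prove Higman's lemma, so it relies on no outside finiteness theorem.

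The tools themselves are not new. Lemma~\ref{lem:comm} is the five-word identity of \cite{BKS}, written with four gates in place of eight. It is the commutator trick familiar from Barrington's theorem \cite{Ba89}; see also \cite[Section~3.1]{Sa18}. The count in Lemma~\ref{lem:induction} is a stabilizer chain argument in the sense of Sims \cite{Si70}. Combining the lexicographic order with a well-quasi-order is standard for Gr\"obner bases, and in clone theory it was used by Aichinger \cite{Ai10} and by Aichinger, Mayr and McKenzie \cite{AMM14} to prove that Mal'cev clones on finite sets are finitely related. Our contribution is to apply it to the words with two predecessors.

Section~\ref{sec:gen} collects the finite generation theorems, with the arity bounds of \cite{BKS}. Section~\ref{sec:neg} recalls why evenness cannot be dropped.

\section{Background}

We use the terminology of \cite{BKS}. Let $A$ be a finite alphabet with at least two letters; for smaller alphabets there is nothing to prove. A \emph{gate} of arity $n$ is an element of $\Sym(A^n)$, and $B(A)$ is the set of all gates. Products are read from right to left. For $X\subseteq A^n$, we regard $\Alt(X)$ as a group of gates that fix every word outside $X$.

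A \emph{rewiring} of a gate is its conjugate by a permutation of the coordinates. If $f$ has arity $\ell\le n$, then $f\oplus\id_{n-\ell}$ applies $f$ to the first $\ell$ of $n$ coordinates, and its rewirings are the \emph{extensions} of $f$ to $A^n$. For a gate set $P$, let $\clone{P}$ be the closure of $P\cup\{\id_1\}$ under extension and under composition of gates of equal arity. Thus $\clone{P}\cap\Sym(A^n)$ is a group, and it is closed under rewiring. A set of the form $\clone{P}$ is a \emph{revital}, and it is \emph{finitely generated} if $P$ can be taken finite.

Fix a homomorphism $\phi:A^*\to M$ into a commutative monoid. Write $x\sim y$ if $|x|=|y|$ and $\phi(x)=\phi(y)$. The classes of $\sim$ are the \emph{weight classes}, or simply \emph{classes}. The gates that map each class to itself form the revital $\Cons^\phi(A)$. Our subject is
\[
\ECons^\phi(A)=\bigcup_n E_n,\qquad\text{where}\qquad
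E_n=\prod_{\text{classes }X\subseteq A^n}\Alt(X).
\]
This is also a revital, because coordinate permutations preserve every class, and each class in $A^{n+1}$ is a disjoint union of sets $Xa$ with $X$ a class in $A^n$ and $a\in A$. When $\phi$ is the length, the two revitals are $B(A)$ and $\Even(A)=\bigcup_n\Alt(A^n)$. When $\phi$ counts the occurrences of each letter, they are written $\Cons(A)$ and $\ECons(A)$.

Choose a linear order on $A$ and order each $A^n$ lexicographically. We call $u$ a \emph{subword} of $x$, written $u\preceq x$, if $u$ is obtained by deleting letters of $x$ at arbitrary positions. We need two facts, both of which use the commutativity of $M$.

\begin{itemize}
\item[(A)] Inserting the same letter at the same position in two words of equal length preserves the relations $\sim$ and $<$.
\item[(B)] If two distinct words of a class in $A^\ell$ agree at some position, then the class has at least $\ell$ elements.
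\end{itemize}

Fact (A) is immediate. In (B), one of the two words is not constant, so some letter occurs in it $j$ times with $0<j<\ell$. That word has at least $\binom{\ell}{j}\ge\ell$ rearrangements, and they all lie in its class.

\section{Induction on the arity}
\label{sec:induction}

In this section we give a condition under which $E_{n-1}$ generates $E_n$. We first construct single $3$-cycles.

\begin{lemma}
\label{lem:comm}
Let $u,v,w$ be distinct words of a class in $A^{n-2}$ that has at least five elements. Then $(uab\;\,vab\;\,wab)\in\clone{E_{n-1}}$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Take two further words $s,t$ of the class, and put $p=(u\;v\;s)$ and $q=(u\;w\;t)$. Then
\[
pqp^{-1}q^{-1}=(v\;w\;t)(u\;t\;w)=(u\;v\;w).
\]
Let $g\in\Sym(A^n)$ apply $p$ to the first $n-2$ coordinates if coordinate $n-1$ holds $a$, and do nothing otherwise. Likewise, let $h$ apply $q$ to them if coordinate $n$ holds $b$. These gates are extensions of $(ua\;\,va\;\,sa)$ and $(ub\;\,wb\;\,tb)$, which lie in $E_{n-1}$.

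Both gates preserve each set $A^{n-2}a'b'$. If $a'b'\ne ab$, one of them is the identity on this set, and hence so is $ghg^{-1}h^{-1}$. On $A^{n-2}ab$ they act as $p$ and $q$. Therefore $ghg^{-1}h^{-1}=(uab\;\,vab\;\,wab)$.
\qed
\end{proof}

The order tells us which of these cycles to use.

\begin{definition}
A word is \emph{high} if its class contains at least two lexicographically smaller words.
\end{definition}

By (A), inserting a letter into a high word gives a high word.

\begin{lemma}[Induction step]
\label{lem:induction}
Suppose that every high word of length $n$ has a high subword of length $n-2$ whose class has at least five elements. Then $E_n\subseteq\clone{E_{n-1}}$.
\end{lemma}

\begin{proof}
Let $X=\{x_1<\dots<x_r\}$ be a class in $A^n$. It suffices to generate $\Alt(X)$, so we may assume $r\ge3$.

For $3\le k\le r$ the word $x_k$ is high. Let $u$ be a subword of $x_k$ as in the hypothesis, and let $v,w$ be two smaller words in the class of $u$. Put the two deleted letters back, at their original positions, into each of $u,v,w$. By (A), this gives $x_k$ and two distinct words $x_i,x_j$ with $i,j<k$. The cycle $c_k=(x_k\;x_i\;x_j)$ is a rewiring of a cycle from Lemma~\ref{lem:comm}, so $c_k\in\clone{E_{n-1}}$.

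Let $G_k=\gen{c_3,\dots,c_k}\le\Alt(X)$, with $G_2$ trivial. For $k\ge3$, the group $G_k$ is transitive on $\{x_1,\dots,x_k\}$: this is clear for $k=3$, and each later $c_k$ sends $x_k$ to an earlier word. The stabilizer of $x_k$ in $G_k$ contains $G_{k-1}$, so $|G_k|\ge k\,|G_{k-1}|$. Hence $|G_r|\ge r!/2$, and $G_r=\Alt(X)$.
\qed
\end{proof}

\begin{corollary}
\label{cor:bound}
If every high word has a high subword of length at most $m$, then $\ECons^\phi(A)$ is generated by its gates of arity at most $\max(6,m+2)$.
\end{corollary}

\begin{proof}
Let $n\ge\max(7,m+3)$, and let $x\in A^n$ be high. Take a high subword of length at most $m$ and a smaller word in its class. Restore letters of $x$ to both words until they have length $n-2$. The first becomes a high subword $u$ of $x$. The second becomes a different word in the class of $u$, which agrees with $u$ at every restored position. There is such a position because $n-2>m$. By (B), the class of $u$ has at least $n-2\ge5$ elements. So Lemma~\ref{lem:induction} gives $E_n\subseteq\clone{E_{n-1}}$ for all these $n$, and the claim follows by induction.
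\qed
\end{proof}

\section{Some combinatorics on words}
\label{sec:words}

A number $m$ as in Corollary~\ref{cor:bound} exists for any set of words whatsoever. This is Higman's lemma for a finite alphabet. We include the proof of Nash-Williams \cite{NW63}.

\begin{lemma}[Higman \cite{Hi52}]
\label{lem:higman}
For every $L\subseteq A^*$ there is an $m$ such that each word of $L$ has a subword in $L$ of length at most $m$.
\end{lemma}

\begin{proof}
Call an infinite sequence of words \emph{bad} if no term is a subword of a later term. If the claim fails, then infinitely many words of $L$ have no proper subword in $L$, and these form a bad sequence.

Choose $w_1,w_2,\dots$ in turn, with $w_i$ as short as possible such that $w_1,\dots,w_i$ begins a bad sequence. The resulting sequence is bad, so no term is empty. Infinitely many terms start with the same letter $a$, say $w_{i_j}=av_j$ with $i_1<i_2<\cdots$. Then
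\[
w_1,\dots,w_{i_1-1},v_1,v_2,\dots
\]
is bad as well, since $w_i\preceq v_j$ implies $w_i\preceq w_{i_j}$, and $v_j\preceq v_k$ implies $w_{i_j}\preceq w_{i_k}$. This contradicts the choice of $w_{i_1}$.
\qed
\end{proof}

\section{Finitely generated revitals}
\label{sec:gen}

For the two classical weight functions, short high subwords can be found by hand, and this gives explicit arities. The general case in Section~\ref{sec:general} does not depend on these two.

\subsection{Even gates and arbitrary gates}

\begin{theorem}[\cite{BKS}]
\label{thm:even}
For all $n\ge4$ we have $\Alt(A^n)\subseteq\clone{\Alt(A^4)}$. In particular, $\Even(A)$ is finitely generated.
\end{theorem}

\begin{proof}
Here each $A^n$ is a single class. Read words as numerals in base $|A|$, so that a word is high exactly when its value is at least $2$. Given a high word of length $n\ge5$, delete two of its first $n-1$ digits, sparing a nonzero one if there is one. The result is high, and its class $A^{n-2}$ has at least eight elements. So Lemma~\ref{lem:induction} applies for all $n\ge5$.
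\qed
\end{proof}

\begin{corollary}[\cite{Bo15,BKS,Se16}]
If $|A|$ is odd, then $\Sym(A^4)$ generates $\Sym(A^n)$ for all $n\ge4$. If $|A|$ is even, then a finite gate set generates $f\oplus\id_1$ for every gate $f$.
\end{corollary}

\begin{proof}
A transposition of $A^4$ extends to a product of $|A|^{n-4}$ transpositions of $A^n$. For odd $|A|$ this is an odd permutation, so together with $\Alt(A^n)$ it generates $\Sym(A^n)$. For even $|A|$, every $f\oplus\id_1$ lies in $\Even(A)$.
\qed
\end{proof}

\subsection{Conservation of letters}

\begin{theorem}[\cite{BKS}]
The revital $\ECons(A)$ is generated by its gates of arity at most $6$.
\end{theorem}

\begin{proof}
We show that Corollary~\ref{cor:bound} applies with $m=4$. An \emph{inversion} is a pair of positions whose letters are in strictly decreasing order. An unsorted word has an adjacent inversion, and swapping those two letters lowers the word and removes exactly one inversion. So every word with at least two inversions is high.

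Let $x$ be high. If $x$ has two inversions, keep the at most four positions involved in them. Otherwise $x$ has exactly one, since a sorted word is least in its class. Then $x=ybaz$ with letters $a<b$ and $yabz$ sorted. Every rearrangement of $x$ smaller than $x$ begins with $ya$. There are at least two of them, so $bz$ is not constant, and $z$ contains a letter $c>b$. The subword $bac$ is high, because $abc<acb<bac$.
\qed
\end{proof}

\subsection{General conservation laws}
\label{sec:general}

\begin{theorem}[\cite{BKS}]
\label{thm:main}
For every finite alphabet $A$ and every homomorphism $\phi$ from $A^*$ to a commutative monoid, $\ECons^\phi(A)$ is finitely generated.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:higman} to the set of high words, and then Corollary~\ref{cor:bound}. There are only finitely many gates of each arity.
\qed
\end{proof}

\begin{remark}
The proof in \cite{BKS} also contains an implicit arity bound, which can be recovered if a presentation is given. Suppose that any two words of a class are linked by steps, each replacing a factor of length at most $d$ by another word in that factor's class. The construction in \cite{BKS} then uses arity $\max(6,d+3)$. Their connectivity argument, combined with Lemma~\ref{lem:comm}, gives $\max(6,d+2)$ as follows.

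Let $n\ge\max(7,d+3)$ and $H=\clone{E_{n-1}}\cap\Sym(A^n)$. If distinct $x,y\in A^n$ differ by one step, then at least three positions lie outside the replaced factor. Delete two of them and apply (B) and Lemma~\ref{lem:comm}. This gives a cycle $c=(y\;x\;z)\in H$. So a class $X$ with more than one word has a subset $Y$ with $|Y|\ge3$ and $\Alt(Y)\le H$. Take $Y$ maximal. If $Y\ne X$, some step joins a word $y\in Y$ to a word $x\notin Y$. Then $H$ contains a $3$-cycle through $x$ and two words of $Y$: it is $c$ if $z\in Y$, and otherwise $c\,(y\;y'\;y'')\,c^{-1}=(x\;y'\;y'')$ for distinct $y',y''\in Y\setminus\{y\}$. The orbit--stabilizer count from Lemma~\ref{lem:induction} now gives $\Alt(Y\cup\{x\})\le H$, contrary to maximality. Hence $H=E_n$.
\end{remark}

\section{Revitals that are not finitely generated}
\label{sec:neg}

For completeness we recall the negative results that accompany Theorem~\ref{thm:main}. The argument is that of \cite{BKS}, which builds on \cite{Xu15}, and we claim no novelty for it.

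\begin{theorem}[\cite{BKS}]
Let $W_n$ be the set of classes in $A^n$ with more than one word.
\begin{itemize}
\item[(i)] If $|W_n|$ is unbounded, then $\Cons^\phi(A)$ is not finitely generated.
\item[(ii)] For each finitely generated revital $C\subseteq\Cons(A)$, some $f\in\Cons(A)$ satisfies $f\oplus\id_\ell\notin C$ for all $\ell\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Recording the parity on each class of $W_n$ defines a homomorphism $\psi$ from $\Cons^\phi(A)\cap\Sym(A^n)$ onto $\Z_2^{W_n}$. The extensions of one gate to $A^n$ are conjugate in this group, so they have the same image. Hence, if $C\subseteq\Cons^\phi(A)$ is generated by $k$ gates, the space $\psi(C\cap\Sym(A^n))$ has dimension at most $k$ for all $n$. This proves (i).

For (ii), let $C$ have $k$ generators, and fix distinct letters $0,1$. For $1\le i\le k+1$, let $f_i$ transpose two words of $\{0,1\}^{k+2}$ that have $i$ ones. If (ii) fails, then for large $\ell$ all the gates $f_i\oplus\id_\ell$ lie in $C$. On the class of binary words with $j$ ones, $f_i\oplus\id_\ell$ is the identity if $j<i$ and a single transposition if $j=i$. So these $k+1$ gates have linearly independent images under $\psi$, a contradiction.
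\qed
\end{proof}

\section{Conclusion}

We have derived the finite generation theorem of Boykett, Kari and Salo from one commutator, one orbit--stabilizer count and Higman's lemma. The monoid enters only through facts (A) and (B), and we never need to know how two words of equal weight can be rewritten into each other.

As in the general theorem of \cite{BKS}, the generating sets obtained are large. We have not revisited the small binary generating families that those authors found by computer search. It would be interesting to know whether a well-chosen order on words also leads to small and natural generators.

\end{document}
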